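\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\kma}{\mathfrak{g}}
\newcommand{\csa}{\mathfrak{h}}
\newcommand{\Oint}{\mathcal{O}^{\mathrm{int}}}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[A short proof of unique factorization]{A short proof of unique factorization of tensor products for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venkatesh and Viswanath, extending a theorem of Rajan, showed that a tensor product of irreducible integrable highest weight modules over an indecomposable symmetrizable Kac-Moody algebra determines its factors, apart from their order and one-dimensional twists. We give a shorter proof. It rests on a single congruence, which describes how the logarithm of a Weyl numerator changes when a node is removed from the Dynkin diagram. Neither graph partitions nor root multiplicities are needed.
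\end{abstract}
\maketitle

\section{Introduction}
All Lie algebras and modules in this note are complex.

\subsection{}
Our subject goes back to the following result of Rajan \cite{rajan}.

\begin{theorem}\label{rajanthm}
Over a finite dimensional simple Lie algebra, a tensor product of non-trivial finite dimensional irreducible modules determines the number of its factors and, up to order, their isomorphism classes.
\end{theorem}

Rajan expands the Weyl numerators in one variable and argues by induction on the rank, with the help of an auxiliary linear independence theorem for products of characters. Venkatesh and Viswanath \cite{vv} found a more direct argument, based on the logarithm of the numerator, which also applies to the category $\Oint$ of integrable modules in category $\mathcal O$ of a Kac-Moody algebra. Their result \cite[theorem 3]{vv} is the main theorem to be proved here.

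\begin{theorem}\label{mainthm}
Suppose that $\kma$ is an indecomposable symmetrizable Kac-Moody algebra, and that irreducible modules $V_i, W_i$ $(1\le i\le n)$ in $\Oint$ satisfy
\begin{equation}\label{maineq}
V_1\otimes\cdots\otimes V_n\cong W_1\otimes\cdots\otimes W_n .
\end{equation}
Then, after the $W_i$ have been suitably reordered, each $W_i$ is isomorphic to $V_i\otimes Z_i$ for some one-dimensional $\kma$-module $Z_i$.
\end{theorem}

\begin{remark}
Theorem \ref{rajanthm} follows on padding the shorter product with trivial modules, since a simple Lie algebra has no other one-dimensional module. In general the twists cannot be omitted: $Z\otimes Z^*\cong\mathbb C\otimes\mathbb C$ for every one-dimensional $Z$.
\end{remark}

The proof in \cite{vv} compares the coefficients of one well chosen monomial in the logarithms of the numerators. Most of the work goes into showing that this monomial actually occurs, and it is done in three stages.
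\begin{enumerate}
\item Two inductions on length show that only products of commuting simple reflections contribute.
\item The coefficient is expressed as an alternating sum over ordered partitions of the Dynkin graph into independent sets.
\item This sum is shown to be positive. One way is to identify it with the multiplicity of the sum of the simple roots and to prove that the latter is a root. Another is deletion and contraction of edges.
\end{enumerate}
The extensions to Borcherds algebras by Reif and Venkatesh \cite{rv}, and to parabolic Verma modules by Raghavan, Sathish Kumar, Venkatesh and Viswanath \cite{rsvv}, pass through the same stages. We know of no earlier proof of theorem \ref{mainthm} that avoids them. Our purpose is to replace all three by one congruence and one induction, in which the positivity is visible term by term.

\subsection{}
The mechanism can be seen for $\kma=\mathfrak{sl}_3$. The normalized Weyl numerator attached to the highest weight $(a-1,b-1)$ is
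$$U=(1-y^b)-x^a(1-y^{a+b})+x^{a+b}(y^b-y^{a+b}),$$
and therefore
$$-\log U\equiv-\log(1-y^b)+x^a\,\frac{1-y^{a+b}}{1-y^b}\pmod{x^{a+1}}.$$
This tells us two things. First, $x$ does not appear with an exponent strictly between $0$ and $a$. Second, $x^ay^b$ does appear: the denominator produces $y^b$, and the numerator cannot cancel it because $a+b>b$. In any rank, the coefficient of $x^a$ is again a quotient of two numerators of rank one less. It is thus the exponential of a difference of two logarithms, to which induction applies.

Several ingredients are borrowed. The logarithm, the choice of monomial and the extremal argument of \S\ref{three} come from \cite{vv}. The statements of propositions \ref{gap} and \ref{pos} are essentially in \cite{vv} and \cite[\S3]{rsvv}. The two-term expansion \eqref{twoterm} was proved by Rajan in finite type \cite[\S5, corollary 2]{rajan}. It is a counterpart of the vertex deletion identity for independent-set polynomials, whose logarithms obey a classical sign rule; see Scott and Sokal \cite[\S\S2.1--2.2]{ss}. Our contribution is to take the logarithm of Rajan's expansion and to observe that both propositions can be read off from it. No result of these papers is assumed. We use only the Weyl-Kac formula and the textbook facts recalled in \S\ref{prelims}.

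After fixing notation in \S\ref{prelims}, we state the two propositions in \S\ref{three} and derive the main theorem from them. They are proved in \S\ref{four}.

\section{Preliminaries}\label{prelims}

\subsection{}
Our conventions are those of \cite{kac}. Thus $\kma$ is a symmetrizable Kac-Moody algebra, $\csa$ is its Cartan subalgebra, and $\Pi\subset\csa^*$ is the finite, linearly independent set of simple roots. The Weyl group $W$ has generators $s_\alpha$ $(\alpha\in\Pi)$ and sign character $\varepsilon$. Two simple roots $\alpha,\beta$ are \emph{neighbours} if $\langle\alpha,\beta^\vee\rangle<0$; otherwise $s_\alpha$ and $s_\beta$ commute. This makes $\Pi$ a graph, which is connected exactly when $\kma$ is indecomposable.

The \emph{labels} of $\gamma\in\csa^*$ are the numbers $\gamma_\alpha:=\langle\gamma,\alpha^\vee\rangle$, $\alpha\in\Pi$. We fix $\rho\in\csa^*$ with all labels $1$, and write $P^+$ for the set of weights whose labels are non-negative integers. The irreducible modules in $\Oint$ are the $L(\lambda)$ with $\lambda\in P^+$ \cite[\S\S9.3, 10.1]{kac}.

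For $S\subseteq\Pi$, let $W_S$ be the subgroup generated by the $s_\alpha$ with $\alpha\in S$. Every $w\in W_S$ has a reduced word $s_{\beta_1}\cdots s_{\beta_r}$ with all $\beta_k\in S$ \cite[theorem 5.5]{humphreys}. The roots $\theta_k:=s_{\beta_1}\cdots s_{\beta_{k-1}}\beta_k$ lie in the span of $S$, and are positive \cite[lemma 3.11]{kac}. Telescoping gives, for every $\gamma\in\csa^*$,
\begin{equation}\label{tele}
\gamma-w\gamma=\sum_{k=1}^r\gamma_{\beta_k}\,\theta_k .
\end{equation}

\subsection{}\label{series}
We work with formal power series over $\mathbb Q$ in the variables $X_\alpha:=e^{-\alpha}$, $\alpha\in\Pi$. The coefficient of a monomial $m$ in a series $f$ is written $[m]f$.

Call $\gamma$ \emph{$S$-positive} if $\gamma_\alpha$ is a positive integer for every $\alpha\in S$. For such $\gamma$, put
$$U(S,\gamma):=\sum_{w\in W_S}\varepsilon(w)\,e^{w\gamma-\gamma},\qquad M(S,\gamma):=\prod_{\alpha\in S}X_\alpha^{\gamma_\alpha}.$$
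By \eqref{tele}, $e^{w\gamma-\gamma}$ is a monomial in the $X_\alpha$, $\alpha\in S$, of degree at least the length of $w$. So $U(S,\gamma)$ is a power series in these variables with constant term $1$, and we may define
$$F(S,\gamma):=-\log U(S,\gamma).$$
Equation \eqref{tele} also shows that $U(S,\gamma)$ and $F(S,\gamma)$ depend on $\gamma$ only through the labels $\gamma_\alpha$ with $\alpha\in S$.

The Weyl-Kac formula \cite[theorem 10.4]{kac} says that there is a series $D$, independent of $\lambda$, such that
\begin{equation}\label{wk}
D\,e^{-\lambda}\ch L(\lambda)=U(\Pi,\lambda+\rho)\qquad(\lambda\in P^+).
\end{equation}
We need to know nothing more about $D$.

\section{Proof of the main theorem}\label{three}

The one-dimensional twists arise from a standard observation.

\begin{lemma}\label{twist}
If $\lambda,\mu\in P^+$ have the same labels, then $L(\mu)\cong L(\lambda)\otimes Z$ with $Z$ one-dimensional.
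\end{lemma}
\begin{proof}
We have $\kma=\csa+[\kma,\kma]$, and $\csa\cap[\kma,\kma]$ is spanned by the simple coroots \cite[\S1.3]{kac}. So $\mu-\lambda$ extends to a character of $\kma$. If $Z$ is the corresponding module, then $L(\lambda)\otimes Z$ is irreducible of highest weight $\mu$.
\end{proof}

We need two facts about the coefficients of $F(S,\gamma)$. In both, $S\subseteq\Pi$ and $\gamma$ is $S$-positive.

\begin{proposition}\label{gap}
Let $m$ be a monomial in the variables $X_\alpha$, $\alpha\in S$.
\begin{enumerate}
\item[(a)] If some $X_\alpha$ has exponent strictly between $0$ and $\gamma_\alpha$ in $m$, then $[m]F(S,\gamma)=0$.
\item[(b)] The coefficient $[m]F(S,\gamma)$ depends on $\gamma$ only through those labels $\gamma_\alpha$ for which $X_\alpha$ divides $m$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pos}
Let $S$ be non-empty and connected. In $F(S,\gamma)$, every monomial dividing $M(S,\gamma)$ has coefficient $\ge0$, and $M(S,\gamma)$ itself has coefficient $\ge1$.
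\end{proposition}

Granting these until \S\ref{four}, we obtain unique factorization for numerators, as in \cite[theorem 4]{vv}.

\begin{theorem}\label{numthm}
Let $\Pi$ be connected, and let $\gamma^1,\dots,\gamma^n$ and $\delta^1,\dots,\delta^p$ be $\Pi$-positive weights with
$$\prod_{i=1}^n U(\Pi,\gamma^i)=\prod_{j=1}^p U(\Pi,\delta^j).$$
Then $n=p$ and, after reordering, $\gamma^i$ and $\delta^i$ have the same labels for each $i$.
\end{theorem}
\begin{proof}
Weights with the same labels give equal factors. Cancel such pairs until no weight on the left has the same labels as a weight on the right. We must show that nothing remains.

Otherwise, choose a remaining weight $\gamma$ whose sum of labels is least; by symmetry we may take it to be on the left. Apply $-\log$ to both sides and extract the coefficient of $M:=M(\Pi,\gamma)$. A weight with the same labels as $\gamma$ is on the left, and contributes at least $1$ by proposition \ref{pos}. Any other remaining weight $\delta$ has $\delta_\alpha>\gamma_\alpha$ for some $\alpha$, by the choice of $\gamma$, and contributes $0$ by proposition \ref{gap}(a). Hence the coefficient of $M$ is positive on the left and zero on the right, which is absurd.
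\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
Write $V_i=L(\lambda_i)$ and $W_i=L(\mu_i)$. The two sides of \eqref{maineq} have greatest weights $\sum\lambda_i$ and $\sum\mu_i$, so these sums are equal. Take characters in \eqref{maineq} and multiply by $D^ne^{-\sum\lambda_i}$. By \eqref{wk}, the result is
$$\prod_{i=1}^nU(\Pi,\lambda_i+\rho)=\prod_{i=1}^nU(\Pi,\mu_i+\rho).$$
By theorem \ref{numthm}, we can reorder so that $\lambda_i$ and $\mu_i$ have the same labels for each $i$. Now apply lemma \ref{twist}.
\end{proof}

\section{Proof of propositions \ref{gap} and \ref{pos}}\label{four}

\subsection{}
Let $\gamma$ be $S$-positive. Given $\alpha\in S$, we write $T:=S\setminus\{\alpha\}$ and $a:=\gamma_\alpha$. For $\beta\in T$ we have
\begin{equation}\label{labels}
(s_\alpha\gamma)_\beta=\gamma_\beta-a\langle\alpha,\beta^\vee\rangle .
\end{equation}
Thus $s_\alpha$ raises the labels of $\gamma$ at the neighbours of $\alpha$ and fixes the other labels in $T$. In particular $s_\alpha\gamma$ is $T$-positive, and we can set
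$$H:=F(T,\gamma)-F(T,s_\alpha\gamma).$$
Neither $F(T,\gamma)$ nor $H$ involves $X_\alpha$. Here is the congruence on which both propositions rest.

\begin{lemma}\label{key}
$F(S,\gamma)\equiv F(T,\gamma)+X_\alpha^a\exp H\pmod{X_\alpha^{a+1}}$.
\end{lemma}
\begin{proof}
Split the sum $U(S,\gamma)$ according to the cosets $W_Tu$ in $W_S$. Elements of $W_T$ change a weight only by combinations of roots in $T$, so the exponent of $X_\alpha$ in $e^{w\gamma-\gamma}$ is constant on each coset. The coset $W_T$ contributes $U(T,\gamma)$. Since $e^{s_\alpha\gamma-\gamma}=X_\alpha^a$, the coset $W_Ts_\alpha$ contributes $-X_\alpha^a\,U(T,s_\alpha\gamma)$.

A shortest element of any other coset has a reduced word, in the letters of $S$, of length at least $2$. This word begins with $s_\alpha s_\beta$ for a neighbour $\beta$ of $\alpha$, for otherwise a letter of $T$ could be brought to the front and removed. The first two terms of \eqref{tele} are then $a\alpha+\gamma_\beta\,s_\alpha\beta$, and they already contain $\alpha$ with coefficient $a-\gamma_\beta\langle\beta,\alpha^\vee\rangle>a$. Therefore
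\begin{equation}\label{twoterm}
U(S,\gamma)\equiv U(T,\gamma)-X_\alpha^a\,U(T,s_\alpha\gamma)\pmod{X_\alpha^{a+1}}.
\end{equation}
The right side equals $U(T,\gamma)\,(1-X_\alpha^a\exp H)$. Apply $-\log$, and note that $X_\alpha^{2a}\equiv0$ because $a\ge1$.
\end{proof}

\subsection{}
The first proposition uses only the weaker congruence
$$F(S,\gamma)\equiv F(T,\gamma)\pmod{X_\alpha^a}.$$

\begin{proof}[Proof of proposition \ref{gap}]
Part (a) follows because $F(T,\gamma)$ does not involve $X_\alpha$. The congruence also shows that if $X_\alpha$ does not divide $m$, then removing $\alpha$ from $S$ leaves $[m]F(S,\gamma)$ unchanged. After all such $\alpha$ have been removed, (b) is the statement about labels in \S\ref{series}.
\end{proof}

\subsection{}
The second proposition uses the term $X_\alpha^a\exp H$.

\begin{proof}[Proof of proposition \ref{pos}]
We argue by induction on $|S|$. If $S=\{\alpha\}$, then $F(S,\gamma)=-\log(1-X_\alpha^a)$ and the claim is clear. Otherwise let $\alpha$ be a leaf of a spanning tree of $S$. Then $T$ is connected and contains a neighbour of $\alpha$. Put $N:=M(T,\gamma)$, and let $m$ be a monomial dividing $N$. We claim that
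\begin{equation}\label{Hcoeff}
[m]H=\begin{cases}
[m]F(T,\gamma)&\text{if $X_\beta$ divides $m$ for some neighbour $\beta$ of $\alpha$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the first case the exponent of $X_\beta$ in $m$ is positive and at most $\gamma_\beta<(s_\alpha\gamma)_\beta$, so $[m]F(T,s_\alpha\gamma)=0$ by proposition \ref{gap}(a). In the second case $[m]F(T,s_\alpha\gamma)=[m]F(T,\gamma)$, by \eqref{labels} and proposition \ref{gap}(b). This proves \eqref{Hcoeff}.

The monomial $N$ falls under the first case. So \eqref{Hcoeff} and the induction hypothesis show that $H$ has coefficients $\ge0$ at all divisors of $N$, and coefficient $\ge1$ at $N$. The same is then true of $\exp H=1+H+H^2/2+\cdots$, since a product of monomials can divide $N$ only if each factor does.

Finally, the divisors of $M(S,\gamma)=X_\alpha^aN$ are the $X_\alpha^km$ with $0\le k\le a$ and $m\mid N$. By lemma \ref{key}, the coefficient of $X_\alpha^km$ in $F(S,\gamma)$ is $[m]F(T,\gamma)$ if $k=0$, is $0$ if $0<k<a$, and is $[m]\exp H$ if $k=a$. All of these are $\ge0$, and the last is $\ge1$ when $m=N$.
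\end{proof}

This completes the proof of theorem \ref{mainthm}.

\begin{remark}
Suppose that $\alpha$ has just one neighbour $\beta$ in $T$. By \eqref{Hcoeff} and proposition \ref{gap}(a), every divisor of $N$ occurring in $H$ is a multiple of $X_\beta^{\gamma_\beta}$. Hence $[N]\exp H=[N]H=[N]F(T,\gamma)$. By induction, $M(S,\gamma)$ has coefficient exactly $1$ in $F(S,\gamma)$ whenever $S$ is a tree, and in particular for the finite dimensional simple Lie algebras. This recovers \cite[corollary 1]{vv}.
\end{remark}

\end{document}
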